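\documentclass{amsart}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}}
\newcommand{\re}{\operatorname{Re}}

\title{A note on the sign changes of the integral of $S(t)$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{11M26}
\begin{document}

\begin{abstract}
We count the sign changes of $S_1(t)=\int_0^t S(u)\,du$, where
$S(t)=\frac1\pi\arg\zeta(\frac12+it)$. We prove unconditionally that their
number up to height $T$ is $T(\log T)^{o(1)}$. More precisely, it is
$\gg T\sqrt{\log\log T}$ and at most $T\exp(O((\log\log\log T)^2))$.
The same bounds hold for $S_1(t)-a$ for every real $a$, and on average over
$a$ we obtain an asymptotic formula.
\end{abstract}

\maketitle

\section{Introduction}

No unproved hypothesis is used in this paper.

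Write $\rho=\beta+i\gamma$ for the nontrivial zeros of the Riemann
zeta-function and $N(t)$ for the number of them with $0<\gamma\le t$. The
function $S(t)=\frac1\pi\arg\zeta(\frac12+it)$, taken to be continuous from
the right, satisfies
\begin{equation}
N(t)=\frac{\theta(t)}{\pi}+1+S(t), \label{1.1}
\end{equation}
where $\theta$ is real analytic and
$\theta'(t)=\frac12\log\frac{t}{2\pi}+O(t^{-2})$. Thus $S(t)$ jumps upward at
each ordinate and, for large $t$, decreases strictly between ordinates. In
particular it changes sign $O(T\log T)$ times in $(0,T]$.
Selberg~\cite{S1} proved that it does so at least $T(\log T)^{1/3-\epsilon}$
times, and Ghosh~\cite{G} raised the exponent to $1-\epsilon$. For later
refinements see \cite{T1}, \cite{K}, and the surveys \cite{KK1}, \cite{KK2}.

We consider the same question for
\[
S_1(t)=\int_0^t S(u)\,du .
\]
Let $M(T,a)$ be the number of points of $(0,T]$ at which $S_1(t)-a$ changes
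sign. As far as we know, the size of $M(T,0)$ has not been determined even to
within a power of $\log T$. We know of no lower bound that grows faster than
$T$, and of no upper bound other than the one inherited from $S(t)$ by Rolle's
theorem, which has size $T(\log T)^{1+o(1)}$. Our aim is to find the correct
power.

To state the results, let $X_p$ be independent random variables, indexed by the
primes and uniformly distributed on the unit circle, and put $X_{p^j}=X_p^j$.
Let
\begin{equation}
W=\re\sum_{n\ge2} b_nX_n,\qquad
b_n=\frac{\Lambda(n)}{\pi\sqrt n\,\log^2 n},\qquad
C_0=\frac1\pi\int_{1/2}^\infty\log|\zeta(\sigma)|\,d\sigma . \label{1.2}
\end{equation}
The series converges in mean square. We shall see that $W-C_0$ has a
continuous and everywhere positive density $f$, which describes the limiting
distribution of $S_1(t)$.

\begin{theorem}
For every fixed real $a$ we have, as $T\to\infty$,
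\begin{equation}
M(T,a)\ge\Big(\frac{f(a)}{2\pi^{3/2}}+o(1)\Big)\,T\sqrt{\log\log T}.
\label{1.3}
\end{equation}
Moreover, for fixed $a_1<a_2$,
\begin{equation}
\int_{a_1}^{a_2}M(T,a)\,da\sim
\frac{T\sqrt{\log\log T}}{\pi^{3/2}}\int_{a_1}^{a_2}f(a)\,da . \label{1.4}
\end{equation}
\end{theorem}

Formula \eqref{1.4} gives no upper bound at an individual level such as $a=0$.
The next theorem treats all levels at once.

\begin{theorem}
There is an absolute constant $A$ with the following property. Let $T$ be
large. For all but $O(T/\log^9T)$ integers $m\in[T,2T]$, the function $S_1(t)$
takes no value more than
\begin{equation}
\exp\big(A(\log\log\log T)^2\big) \label{1.5}
\end{equation}
times in $[m,m+1]$.
\end{theorem}

The two theorems combine as follows.

\begin{corollary}
For every fixed real $a$, and in particular for $a=0$, we have
\begin{equation}
T\sqrt{\log\log T}\ll_a M(T,a)\ll T\exp\big(A(\log\log\log T)^2\big)
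\label{1.6}
\end{equation}
for large $T$. Hence $M(T,a)=T(\log T)^{o(1)}$. For almost every $a$,
\begin{equation}
\frac{f(a)}{2\pi^{3/2}}\le
\liminf_{T\to\infty}\frac{M(T,a)}{T\sqrt{\log\log T}}
\le\frac{f(a)}{\pi^{3/2}} . \label{1.7}
\end{equation}
\end{corollary}

The lower bounds are \eqref{1.3}. For the upper bound in \eqref{1.6}, note that
for large $t$ the function $S_1(t)$ is strictly concave between consecutive
ordinates, so it takes a given value at most twice there. Each exceptional
interval in Theorem 2 therefore contributes $O(\log T)$, and we sum over dyadic
ranges. The upper bound in \eqref{1.7} follows from \eqref{1.4} by Fatou's
lemma and Lebesgue's differentiation theorem.

The Kac--Rice formula and \eqref{1.4} suggest that
$M(T,a)\sim\pi^{-3/2}f(a)T\sqrt{\log\log T}$ for each $a$. We do not prove
this, and the two sides of \eqref{1.6} still differ by a factor
$(\log T)^{o(1)}$. Our method determines the distribution of $S_1(t)$ only down
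to a fractional power of $1/\log T$, whereas sign changes can be as close
together as $1/\log T$.

\section{Proof of Theorem 1}

From now on $T$ is large, $L=\log T$, and $\ell=\log\log T$. The letters $c$ and
$C$ denote positive absolute constants, not always the same. We write
$\hat g(\lambda)=\int g(u)e^{-i\lambda u}\,du$, and similarly in two variables.
Let $K(u)$ be the constant multiple of $(u^{-1}\sin(u/4))^4$ whose integral is
$1$, and let $K_\Delta(u)=\Delta K(\Delta u)$. Then
\begin{equation}
K(x+iy)\ll\frac{e^{|y|}}{1+x^4}. \label{2.1}
\end{equation}
The transform $\hat K$ is Lipschitz, positive on $(-1,1)$, and zero elsewhere,
and $\hat K\le\hat K(0)=1$. We put
\[
P_\Delta(t)=\sum_{n\ge2}b_nw_n\cos(t\log n),\qquad
w_n=\hat K\Big(\frac{\log n}{\Delta}\Big).
\]

We need four lemmas, of which the first two are known.

\begin{lemma}
Let $G(t)=\frac1\pi\int_{1/2}^\infty\log|\zeta(\sigma+it)|\,d\sigma$.

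i) We have $S_1(t)=G(t)-C_0$ for $t\ge0$, and $G(t)\ll\log(|t|+2)$.

ii) Uniformly for $0\le\delta\le\frac12$, the number of zeros with
$\beta>\frac12+\delta$ and $0<\gamma\le T$ is $\ll T^{1-\delta/4}L$.

iii) Uniformly for integers $k\ge1$ and for $0\le h\le T/2$,
\[
\int_0^T|S(t+h)-S(t)|^{2k}\,dt\ll T\big(Ck^4\log(3+hL)\big)^k .
\]

iv) For $\frac12\le\sigma\le2$, $t\ge2$, and $\Delta\ge1$,
\begin{multline*}
\int_{-\infty}^\infty\log\zeta(\sigma+it+iu)K_\Delta(u)\,du
=\sum_{n\ge2}\frac{\Lambda(n)w_n}{n^{\sigma+it}\log n}\\
+2\pi\sum_{\beta>\sigma}\int_0^{\beta-\sigma}K_\Delta(\gamma-t-iy)\,dy
+O(e^{2\Delta}t^{-4}).
\end{multline*}
\end{lemma}

Part \textit{i}) is due to Littlewood~\cite{L}, part \textit{ii}) to
Selberg~\cite{S1}, and part \textit{iii}) to Fujii~\cite{F}. See also
\S\S9.9, 9.19, and 9.25 of \cite{Ti}. Part \textit{iv}) is Selberg's form of
the explicit formula, Lemma 5 of Tsang~\cite{T2}, applied to $K_\Delta$.

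\begin{lemma}
Let $I$ be a bounded interval and let $R>0$. There are continuous integrable
functions $F_I^-\le\chi_I\le F_I^+$ whose Fourier transforms vanish outside
$[-R,R]$ and which satisfy $\int(F_I^+-F_I^-)\ll1/R$.
\end{lemma}

These are Selberg's functions; see Vaaler~\cite{V}, or Lemma 2 of
Goldston and Gonek~\cite{GG}.

\begin{lemma}
There is a set $\mathcal G\subset[T,2T]$, obtained by removing $O(T/L^9)$
intervals of length $1$, such that for $t\in\mathcal G$ we have
$|S(t)|\le2\ell^3$ and
\begin{equation}
S_1(t)=P_\Delta(t)-C_0+O\Big(\frac{\ell^3}{\Delta}\Big)
\qquad\text{for all }\ 1\le\Delta\le L/\ell . \label{2.2}
\end{equation}
\end{lemma}

\begin{proof}
As in \cite{GG}, we use Littlewood's bound to pass from differences of $S$ to
$S$ itself. By Lemma 1 \textit{i}),
\[
S(t)=\frac1L\int_0^L\big(S(t)-S(t+h)\big)\,dh+O(1)\qquad(0<t\le3T),
\]
so \textit{iii}) and Minkowski's inequality give
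\begin{equation}
\int_0^{3T}|S(t)|^{2k}\,dt\ll T(Ck^4\ell)^k . \label{2.3}
\end{equation}
Taking $k=\lceil10\ell\rceil$, we find that $|S(t)|>\ell^3$ on a subset of
$(0,3T]$ of measure $O(TL^{-20})$. If $S(t)>2\ell^3$, then $S>\ell^3$ on
$[t,t+1/L]$ by \eqref{1.1}. If $S(t)<-2\ell^3$, then $S<-\ell^3$ on
$[t-1/L,t]$. Hence, after removing $O(TL^{-18})$ unit intervals, we may suppose
that
\begin{equation}
|S(t+u)|\le2\ell^3\qquad\text{for }|u|\le L. \label{2.4}
\end{equation}

Write $\delta=\beta-\frac12$, and call a zero distant if $\delta>80\ell/L$. For
each distant zero with $0<\gamma\le3T$ we remove the $t$ with
$|t-\gamma|<T^{\delta/8}$. By \textit{ii}) and partial summation, this takes
$\ll TL\cdot T^{-10\ell/L}=TL^{-9}$ unit intervals. Let $\mathcal G$ be the set
that remains. For $t\in\mathcal G$, every distant zero satisfies
$|t-\gamma|\ge T^{\delta/8}\ge\max(L^{10},e^{\Delta\delta})$.

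Now let $t\in\mathcal G$. Take real parts in \textit{iv}) and integrate over
$\sigma\ge\frac12$, using the Dirichlet series when $\sigma>2$. By \eqref{2.1},
\[
\int_{-\infty}^\infty G(t+u)K_\Delta(u)\,du=P_\Delta(t)
+O\bigg(\sum_{\beta>1/2}
\frac{\delta^2\Delta e^{\Delta\delta}}{1+\Delta^4(\gamma-t)^4}\bigg)+O(T^{-3}).
\]
The distant zeros contribute
$\ll\Delta^{-3}\sum_{|\gamma-t|\ge L^{10}}|\gamma-t|^{-3}\ll1/\Delta$.
By \eqref{1.1} and \eqref{2.4}, each subinterval of $[t-L,t+L]$ of length
$1/\Delta$ contains $O(L/\Delta+\ell^3)$ ordinates. The other zeros therefore
contribute
\[
\ll\frac{\ell^2}{L^2}\,\Delta\Big(\frac L\Delta+\ell^3\Big)
\ll\frac{\ell^3}{\Delta}.
\]
Finally, $G(t+u)-G(t)$ is $O(\ell^3|u|)$ for $|u|\le L$ by \eqref{2.4}, and it
is $O(\log(T+|u|))$ for all $u$. Thus the integral on the left is
$G(t)+O(\ell^3/\Delta)$, and \eqref{2.2} follows.
\end{proof}

\begin{lemma}
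Let $B\ge1$, and let $c_n$ be a square summable sequence, supported on prime
powers, with $|c_n|\le B/\sqrt n$. Put $Y^*=\re\sum c_nX_n$. Then
\begin{equation}
|\E\, e^{iY^*}|\le\exp\Big(-\frac16\sum_{p>4B^2}|c_p|^2\Big). \label{2.5}
\end{equation}
Suppose also that $c_n=0$ for $n>e^\Delta$, where $\Delta\ge\ell$ and
$B^2\Delta\ell^4\le L$, and put $Y(t)=\re\sum c_nn^{it}$. Then
\begin{equation}
\frac1T\int_T^{2T}e^{iY(t)}\,dt=\E\, e^{iY^*}+O\big(e^{-L/(10\Delta)}\big).
\label{2.6}
\end{equation}
\end{lemma}

\begin{proof}
The variables $Y_p=\re\sum_jc_{p^j}X_p^j$ are independent and have mean zero,
and $\E Y_p^2\ge\frac12|c_p|^2$. If $p>4B^2$, then $|Y_p|\le1$, so that
\[
|\E\, e^{iY_p}|\le1-\tfrac12\E Y_p^2+\tfrac16\E|Y_p|^3
\le\exp(-\tfrac13\E Y_p^2).
\]
This proves \eqref{2.5}.

For \eqref{2.6}, let $x=e^\Delta$ and $D=\lfloor L/(10\Delta)\rfloor$. Then
$D\ge B^2\ell^3$ and $\sum|c_n|\le2B\sqrt x\le x$. Since
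$|\log(m/n)|\ge x^{-j}$ for distinct integers $m,n\le x^j$, expanding the
power gives
\[
\frac1T\int_T^{2T}Y(t)^j\,dt=\E(Y^*)^j+O(x^{2j}/T).
\]
For $j\le2D$ the error is $O(T^{-3/5})=O(e^{-D})$. The higher prime powers
contribute $O(B\ell)$ to $Y^*$, and
$\E|\sum_pc_pX_p|^{2D}\le D!\,(\sum_p|c_p|^2)^D$. Therefore
\[
\frac{\E(Y^*)^{2D}}{(2D)!}\le\Big(\frac{CB^2\ell^2}{D}\Big)^D\le e^{-D}.
\]
We obtain \eqref{2.6} by applying
$|e^{iy}-\sum_{j<2D}(iy)^j/j!|\le y^{2D}/(2D)!$ to $Y(t)$ and to $Y^*$.
\end{proof}

The use of such a comparison together with Lemma 2 to study the distribution
of a Dirichlet polynomial goes back to Selberg and Tsang~\cite{T1}.

We turn to the theorem. Let $h$ be either $L^{-1/4}$ or $\ell^{20}/L$, and set
\[
\Delta=\frac{\ell^4}{h},\qquad v^2=\frac{1}{2\pi^2}\log\frac1h,\qquad
\varepsilon=hv,
\]
\[
U(t)=P_\Delta(t)-C_0-a,\qquad
V(t)=\frac{P_\Delta(t+h)-P_\Delta(t)}{\varepsilon}.
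\]
If $t$ and $t+h$ lie in $\mathcal G$, then Lemma 3 gives
\begin{equation}
S_1(t)-a=U(t)+o(\varepsilon),\qquad
S_1(t+h)-a=U(t)+\varepsilon V(t)+o(\varepsilon). \label{2.7}
\end{equation}
Let $U^*$ and $V^*$ be obtained from $U(t)$ and $V(t)$ by replacing $n^{it}$
with $X_n$. Apart from a constant, $\xi U+\eta V$ has the form in Lemma 4, with
\begin{equation}
c_n=b_nw_n\Big(\xi+\eta\,\frac{n^{ih}-1}{\varepsilon}\Big)
\ll\frac{|\xi|+|\eta|}{\sqrt n}. \label{2.8}
\end{equation}

We first show that, for fixed $\xi$ and $\eta$,
\begin{equation}
\E\, e^{i(\xi U^*+\eta V^*)}\to e^{-\eta^2/2}\,\E\, e^{i\xi(W-C_0-a)} .
\label{2.9}
\end{equation}
Delete from $U^*$ the powers of the primes $p>\ell$, and from $V^*$ the powers
of the primes $p\le\ell$. The deleted parts tend to zero in mean square, and
the remaining parts are independent. The first remaining part tends to
$W-C_0-a$ in mean square. The second is a sum of independent variables of mean
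zero and size $O(1/v)$. On splitting at $\log p=1/h$, we see from Mertens'
estimates that its variance is
\[
\frac{1}{2\pi^2v^2}\sum_p\frac{w_p^2}{p}
\Big|\frac{p^{ih}-1}{h\log p}\Big|^2+o(1)
=\frac{\log(1/h)+O(1)}{2\pi^2v^2}+o(1)=1+o(1).
\]
Thus \eqref{2.9} follows from the central limit theorem.

Next, fix $R$ and suppose that $|\eta|\le R$ and
$\xi_0(R)\le|\xi|\le L^{1/4}$, where $\xi_0(R)$ is large. For
$\xi^4<p\le\xi^8$ we have $w_p\gg1$ and
$|\eta(p^{ih}-1)|/\varepsilon\le R(\log p)/v\le|\xi|/2$. Hence \eqref{2.5} and
\eqref{2.8} give
\begin{equation}
|\E\, e^{i(\xi U^*+\eta V^*)}|
\le\exp\Big(-c\,\xi^2\sum_{\xi^4<p\le\xi^8}b_p^2\Big)
\le\exp\Big(-\frac{c\,\xi^2}{\log^2|\xi|}\Big). \label{2.10}
\end{equation}

The same calculation justifies our claims about $f$. Write $W=W'+W''$, where
$W'$ contains the powers of the primes $p\equiv1\pmod4$. By \eqref{2.5}, the
characteristic function of $W'$ is integrable, so $W'$ has a bounded continuous
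density. The part of $W''$ belonging to a prime $p$ takes every value in
$[-\frac12b_p,\frac12b_p]$. Since $\sum b_p$ diverges over these primes and the
tails of $W''$ tend to zero in mean square, the support of $W''$ is the whole
line. Therefore $f$ exists and is continuous and positive.

To prove \eqref{1.3}, take $h=L^{-1/4}$. Let $I$ and $J$ be compact intervals
and, in the notation of Lemma 2, let
\[
F(x,y)=F_I^-(x)F_J^+(y)+F_I^+(x)F_J^-(y)-F_I^+(x)F_J^+(y).
\]
Then $F\le\chi_{I\times J}$, and $\hat F$ is continuous and supported in
$[-R,R]^2$. By Fourier inversion,
\[
\frac{1}{\varepsilon T}\int_T^{2T}F\Big(\frac{U}{\varepsilon},V\Big)\,dt
=\frac{1}{4\pi^2}\iint\hat F(\varepsilon\xi,\eta)
\Big(\frac1T\int_T^{2T}e^{i(\xi U+\eta V)}\,dt\Big)\,d\xi\,d\eta .
\]
Here $|\xi|\le R/\varepsilon=o(L^{1/4})$. We may therefore apply \eqref{2.6}
with $B=L^{1/4}$ and replace the inner average by
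$\E\,e^{i(\xi U^*+\eta V^*)}$, with a total error of $o(1)$. By \eqref{2.9},
\eqref{2.10}, and dominated convergence, the right-hand side tends to
\[
\frac{f(a)}{2\pi}\int\hat F(0,\eta)e^{-\eta^2/2}\,d\eta
=\frac{f(a)}{\sqrt{2\pi}}\iint F(x,y)e^{-y^2/2}\,dx\,dy .
\]
Letting $R\to\infty$, we conclude that $(U/\varepsilon,V)\in I\times J$ on a
subset of $[T,2T]$ of measure at least
\begin{equation}
\varepsilon T\Big(\frac{f(a)}{\sqrt{2\pi}}
\iint_{I\times J}e^{-y^2/2}\,dx\,dy+o(1)\Big). \label{2.11}
\end{equation}

We apply this to finitely many disjoint compact rectangles in the open set
$\Omega=\{(x,y):x(x+y)<0\}$. We can choose them so that the integral of
$e^{-y^2/2}$ over their union is as close as we please to
\[
\iint_\Omega e^{-y^2/2}\,dx\,dy=\int_{-\infty}^\infty|y|e^{-y^2/2}\,dy=2 .
\]
The $t$ for which $t$ or $t+h$ lies outside $\mathcal G$ have measure
$o(\varepsilon T)$. So by \eqref{2.7} and \eqref{2.11}, the numbers $S_1(t)-a$
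and $S_1(t+h)-a$ have opposite signs on a subset of $[T,2T-h]$ of measure at
least $(\sqrt{2/\pi}\,f(a)+o(1))\varepsilon T$. Each sign change accounts for a
set of $t$ of measure at most $h$. The number of sign changes in $(T,2T)$ is
therefore at least
\[
\Big(\sqrt{\frac2\pi}\,f(a)+o(1)\Big)vT
=\Big(\frac{f(a)}{2\pi^{3/2}}+o(1)\Big)T\sqrt\ell ,
\]
since $v^2=\ell/(8\pi^2)$. Summing over dyadic ranges gives \eqref{1.3}.

To prove \eqref{1.4}, take $h=\ell^{20}/L$ and $a=0$, so that
$v^2\sim\ell/(2\pi^2)$. For fixed $\xi$ and $\eta$ we may apply \eqref{2.6} with
$B$ bounded. Together with \eqref{2.9}, this shows that the distribution of
$(U,V)$ on $[T,2T]$ tends to that of $(W-C_0,Z)$, where $Z$ is a standard normal
variable independent of $W$. By Lemma 1 \textit{iii}) with $k=1$,
\[
\frac1T\int_T^{2T}\Big|S(t)-\frac{S_1(t+h)-S_1(t)}{h}\Big|^2dt
\ll\log\ell=o(v^2).
\]
In view of \eqref{2.7}, the pair $(S_1,S/v)$ has the same limiting distribution
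as $(U,V)$. By \eqref{2.3}, $S/v$ is bounded in mean square, and hence
\[
\int_T^{2T}|S(t)|\,\chi_{[a_1,a_2]}(S_1(t))\,dt
\sim vT\,\E|Z|\int_{a_1}^{a_2}f(a)\,da
\sim\frac{T\sqrt\ell}{\pi^{3/2}}\int_{a_1}^{a_2}f(a)\,da .
\]
The interval $[T,2T]$ splits into finitely many intervals on which $S_1$ is
strictly monotone. Substituting $a=S_1(t)$ on each of them, we see that the
left-hand side equals $\int_{a_1}^{a_2}(M(2T,a)-M(T,a))\,da$. A dyadic
summation completes the proof of Theorem 1.

\section{Proof of Theorem 2}

We subdivide a unit interval repeatedly and show that, at each stage, any one
value is taken in only a few of the pieces. Only differences of $S_1$ within a
single piece are involved, and Lemma 4 is accurate enough to treat these.

Let $H_0=1/\lceil\ell^4\rceil$. As long as $H_jL>\ell^{24}$, define
\[
R_j=\lfloor(H_jL)^{1/4}\rfloor,\qquad H_{j+1}=H_j/R_j .
\]
Since $(H_jL)^{3/4}\le H_{j+1}L\le(H_jL)^{4/5}$, the process stops at an index
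$J\ll\log\ell$, and $H_JL\le\ell^{24}$. For $j<J$, divide $[t,t+H_j]$ into $R_j$
closed pieces of length $H_{j+1}$. We call $[t,t+H_j]$ \emph{crowded} if it is
contained in $\mathcal G$ and $S_1$ takes some one value in at least $\ell^7$ of
these pieces.

\begin{lemma}
For each $j<J$, the set of $t$ for which $[t,t+H_j]$ is crowded has measure at
most $TL^{-20}$.
\end{lemma}

\begin{proof}
Write $H=H_j$, $h=H_{j+1}$, and $R=R_j$, and set
\[
k=\lceil\ell\rceil,\qquad\Delta=\ell^2/h,\qquad\delta=5\ell^3h .
\]
Let $0\le u_0<u_1<\dots<u_k<H$ be multiples of $h$, write $u_i-u_{i-1}=m_ih$,
and put
\[
Y_i(t)=P_\Delta(t+u_i)-P_\Delta(t+u_{i-1})\qquad(1\le i\le k).
\]
Suppose that $[t,t+H]\subset\mathcal G$ and that $S_1$ takes the same value in
all the pieces $[t+u_i,t+u_i+h]$. By Lemma 3, $S_1$ varies by at most
$2\ell^3h$ on each piece and differs from $P_\Delta-C_0$ by $O(\ell h)$. Hence
\begin{equation}
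|Y_i(t)|\le\delta\qquad(1\le i\le k). \label{3.1}
\end{equation}
We claim that the proportion of $t\in[T,2T]$ satisfying \eqref{3.1} is at most
\begin{equation}
\prod_{i=1}^k\frac{\ell^4}{m_i}. \label{3.2}
\end{equation}

The function $2\int_{-1}^1(1-|\xi|)e^{i\xi y}\,d\xi$ majorizes
$\chi_{[-1,1]}(y)$. The proportion in question is therefore at most
\begin{equation}
(2\delta)^k\int_{[-1/\delta,1/\delta]^k}
\Big|\frac1T\int_T^{2T}e^{iY(t)}\,dt\Big|\,d\xi_1\cdots d\xi_k,
\qquad Y=\sum_{i=1}^k\xi_iY_i . \label{3.3}
\end{equation}
Let $\phi$ be the step function equal to $\xi_i$ on $(u_{i-1},u_i)$ and to zero
elsewhere, and let $\Phi(\lambda)=\int\phi(u)e^{i\lambda u}\,du$. Then $Y$ has
the form in Lemma 4, with
\[
c_n=i\,b_nw_n(\log n)\,\Phi(\log n).
\]
Since $|\Phi|\le H/\delta\le R$, we may take $B=R$. The hypothesis
$B^2\Delta\ell^4\le L$ holds because
$R^2\ell^6\le(HL)^{1/2}\ell^6\le(HL)^{3/4}\le hL$. As $hL\ge\ell^{18}$, the
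error in \eqref{2.6} is $O(\exp(-\ell^{15}))$.

We next need a lower bound for the variance of $Y^*$, of the kind that
Berman~\cite{B} introduced for Gaussian processes under the name of local
nondeterminism. Let $Q=\max_i|\xi_i|m_ih$, so that $|\Phi|\le kQ$. Choose an $i$
at which the maximum is attained, and let $g=m_ih$. Let $\psi$ be the symmetric
tent function of height $1$ on $[u_{i-1},u_i]$. Then
$\hat\psi(\lambda)\ll\min(g,\,g^{-1}\lambda^{-2})$, and by Parseval's formula
\[
\frac Q2=\Big|\int\phi(u)\psi(u)\,du\Big|
\le\frac1\pi\int_0^\infty|\Phi(\lambda)\hat\psi(\lambda)|\,d\lambda .
\]
Since $h\le g\le\ell^{-4}$, the range $\lambda\le\ell^2$ contributes
$\ll kQg\ell^2\ll Q/\ell$, and the range $\lambda\ge\Delta/2$ contributes
$\ll kQ/(g\Delta)\ll Q/\ell$. Also
$\int_0^\infty\lambda|\hat\psi(\lambda)|^2d\lambda\ll1$. The Cauchy--Schwarz
inequality thus gives
\[
\int_{\ell^2}^{\Delta/2}|\Phi(\lambda)|^2\,\frac{d\lambda}{\lambda}\gg Q^2 .
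\]
Both $|\Phi|^2$ and its derivative are $O(k^2Q^2)$. By the prime number theorem,
$\sum_{p\le e^\lambda}1/p-\log\lambda$ is within $O(e^{-c\sqrt\lambda})$ of a
constant. Partial summation therefore replaces the last integral by a sum over
primes with an error $O(k^2Q^2e^{-c\ell})=o(Q^2)$, and so
\[
\sum_{\ell^2<\log p\le\Delta/2}|c_p|^2
\gg\sum_{\ell^2<\log p\le\Delta/2}\frac{|\Phi(\log p)|^2}{p}\gg Q^2
\ge\frac1k\sum_{i=1}^k(\xi_im_ih)^2 .
\]
All these primes exceed $4B^2$. By \eqref{2.5} and \eqref{2.6}, the expression
\eqref{3.3} is at most
\[
\prod_{i=1}^k\frac{C\delta\sqrt k}{m_ih}+O\big(4^k\exp(-\ell^{15})\big).
\]
Since $m_1\cdots m_k\le L^k\le\exp(2\ell^2)$, this proves \eqref{3.2}.

Let $\nu(t)$ be the number of tuples $(u_0,\dots,u_k)$ for which \eqref{3.1}
holds. Summing \eqref{3.2} over $u_0$ and $m_1,\dots,m_k$, we find that
\[
\frac1T\int_T^{2T}\nu(t)\,dt\le R\Big(\ell^4\sum_{m\le R}\frac1m\Big)^k
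\le L\,\ell^{5k}.
\]
On the other hand, if $[t,t+H]$ is crowded, then
\[
\nu(t)\ge\binom{\lceil\ell^7\rceil}{k+1}\ge\Big(\frac{\ell^7}{k+1}\Big)^{k+1}
\ge\Big(\frac{\ell^6}{2}\Big)^k .
\]
Such $t$ therefore have measure at most $TL(2/\ell)^k\le TL^{-20}$.
\end{proof}

For $0\le\tau\le1$, consider the intervals $[\tau+nH_j,\tau+(n+1)H_j]$ with
$n\in\mathbb Z$, which we call the intervals of generation $j$. Each $1/H_j$ is
an integer not exceeding $L$. By Lemma 5, the average over $\tau$ of the number
of crowded intervals of generation $j$ is at most $TL^{-19}$. We can therefore
fix a $\tau$ for which the generations $j<J$ together contain at most
$JTL^{-19}$ crowded intervals.

It follows that, for all but $O(T/L^9)$ integers $m\in[T,2T]$, the interval
$[m+\tau,m+\tau+1]$ lies in $\mathcal G$ and contains no crowded interval of any
generation. Consider such an $m$ and any real number $a$. The interval consists
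of $\lceil\ell^4\rceil$ intervals of generation $0$. Within it, each interval of
generation $j<J$ has fewer than $\ell^7$ pieces on which $S_1$ takes the value
$a$. Hence $a$ is taken on at most $\lceil\ell^4\rceil\ell^{7J}$ intervals of
generation $J$.

Each of these last intervals has length at most $\ell^{24}/L$ and lies in
$\mathcal G$, so by \eqref{1.1} it contains $O(\ell^{24})$ ordinates. Since
$S_1$ is strictly concave between ordinates, the number of solutions of
$S_1(t)=a$ in $[m+\tau,m+\tau+1]$ is
\[
\ll\ell^{7J+28}=\exp\big(O(\log^2\ell)\big).
\]
As $[m,m+1]$ is covered by two adjacent intervals of this form, Theorem 2
follows.

\end{document}
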